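\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theor}{Theorem}[section]
\newtheorem{propo}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{coro}[theor]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\footnotetext{
\noindent \emph{2020 Mathematics Subject Classification:} Primary 60E15; Secondary 42C10, 58E05, 68Q17.\\
\emph{Key words and phrases:} noise stability, Borell inequality, Laguerre semigroup, Schur test,
Hardy inequality, Borsuk--Ulam theorem.
}

\title[Vector-valued Borell inequality]{On the vector-valued Borell inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hwang, Neeman, Parekh, Thompson and Wright conjectured a sharp lower bound, at every negative
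correlation, for the Gaussian noise stability of maps from $\R^n$ to the unit sphere of $\R^k$.
We prove this bound for all $k\ge 7$, and for $2\le k\le 6$ in explicit ranges of correlations
exceeding those known before. We also show that its counterpart for positive correlations and
mean zero maps is true for $k\ge 8$ and false for $k=2$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $\gamma_n$ be the standard Gaussian measure on $\R^n$, and let $\B^k$ be the closed unit ball
of $\R^k$, with boundary $\Sp^{k-1}$. For $-1\le\rho\le1$, the \emph{noise stability} of a measurable
map $f\colon\R^n\to\B^k$ is
$$
S_\rho(f)=\int_{\R^n} f\cdot U_\rho f\,d\gamma_n, \qquad\textrm{where}\quad
U_\rho f(x)=\int_{\R^n}f\big(\rho x+\sqrt{1-\rho^2}\,y\big)\,d\gamma_n(y).
$$
The Ornstein--Uhlenbeck operator $U_\rho$ multiplies Hermite polynomials of degree $j$ by $\rho^j$.
The basic example is the map $x/|x|$ on $\R^k$, which may be viewed as a map on any $\R^n$, $n\ge k$.
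Its noise stability is, see \cite{BOV,HNPTW},
\begin{equation} \label{F}
F_k(\rho)=\frac2k\bigg(\frac{\Gamma((k+1)/2)}{\Gamma(k/2)}\bigg)^2\rho\;
{_2F_1}\Big(\frac12,\frac12;\frac k2+1;\rho^2\Big).
\end{equation}
One may ask whether this map is extremal, in either of the following senses:
\begin{itemize}
\item[(N)] for $\rho\le0$, we have $S_\rho(f)\ge F_k(\rho)$ for all $n$ and all $f\colon\R^n\to\B^k$;
\item[(P)] for $\rho\ge0$, we have $S_\rho(f)\le F_k(\rho)$ for all $n$ and all $f\colon\R^n\to\B^k$
such that $\int f\,d\gamma_n=0$.
\end{itemize}
When $k=1$, both statements follow from Borell's theorem \cite{Bo}. Hwang, Neeman, Parekh, Thompson
and Wright \cite[Conjecture 1.1]{HNPTW} conjectured that (N) holds for sphere-valued maps, for every
$k$ and every $-1\le\rho\le0$. They called it the \emph{vector-valued Borell inequality}, and derived
from it hardness of approximation results for Quantum Max-Cut and rank-$k$ Max-Cut. Statement (P) was
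suggested in the same paper, and is conjectured for all $k$ in \cite[Conjecture 1.3]{He1}.

In \cite{HNPTW}, the case $n=k$ of (N) was proved, and (P) was reduced to the case $n=k$.
These two results concern opposite signs of $\rho$, and so cannot be combined. Heilman \cite{He1}
obtained (N) and (P) for $k=3$ and $|\rho|<0.104$. Recently \cite{He2}, with computer assistance,
he reached $|\rho|\le0.5843$ for $k=3$ and $|\rho|\le3/5$ for $k\ge4$, which suffices for the sharp
hardness results when $k\ge3$. To our knowledge these are the best results so far. In particular,
there was no $k\ge2$ for which (N) or (P) was known at all correlations.

We prove (N) at all correlations for every $k\ge7$. More generally, for $k\ge2$ put
\begin{equation} \label{br}
b_k=\begin{cases} k/2+2-\sqrt{2k+2}, & k\le7,\\ (k-1)/4, & k\ge7,\end{cases}
\qquad r_k=(b_k+1)\,\frac{k-2b_k}{k+2b_k},
\end{equation}
and $\rho_k=\min\{1,\sqrt{r_k}\}$. Theorem \ref{th:neg} states that (N) holds for
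$-\rho_k\le\rho\le0$. For $k\ge7$ one has $r_k-1=(k-1)(k-7)/(12k-4)$, hence $\rho_k=1$.
Table \ref{tab} compares the two sets of ranges.

\begin{table}[htbp]
\centering
\begin{tabular}{c|c|c|c|c|c|c|}
\cline{2-7}
 & $k=2$ & $k=3$ & $k=4$ & $k=5$ & $k=6$ & $k\ge7$\\
\hline
\multicolumn{1}{|c|}{\cite{He2}} & -- & $0.5843$ & $0.6$ & $0.6$ & $0.6$ & $0.6$\\
\hline
\multicolumn{1}{|c|}{Theorem \ref{th:neg}} & $0.670\ldots$ & $0.798\ldots$ & $0.867\ldots$
 & $0.918\ldots$ & $0.961\ldots$ & $1$\\
\hline
\noalign{\bigskip}
\end{tabular}
\caption{Values of $|\rho|$ up to which (N) is proved}
\label{tab}
\end{table}

The range for $k=2$ is large enough to give the sharp Unique Games hardness of rank-$2$ Max-Cut,
the one rank $k\ge2$ not covered by \cite{He2}. As for positive correlations, Theorem \ref{th:pos} shows that
(P) holds for all $0\le\rho\le1$ when $k\ge8$, and that it fails for $k=2$ and $\rho$ close to $1$.
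We do not settle (N) for $2\le k\le6$ and $-1<\rho<-\rho_k$, nor the remaining cases of (P),
and we do not discuss equality.

Our starting point is the method by which Nowak and Stempak \cite{NS} determined when Laguerre
semigroups are $L^p$-contractive. By the Schur test, a positive symmetric kernel is controlled by its
action on the constant function. For Laguerre semigroups this action is an explicit confluent
hypergeometric function $H$, and the range of parameters is read off from a sharp bound for $H$.
The operator $U_\rho$ on $\R^k$ splits into Laguerre semigroups, and $U_\rho(x/|x|)$ is given by one of
the functions $H$ of \cite{NS}. The Schur test then leaves a single quadratic form on radial
functions. This form is also the one estimated in \cite{He1,He2}.

Two further steps are needed. The first is a lower bound for $H$, complementing the upper bound of
\cite{NS}, which turns positivity of the form into a Hardy inequality. The second is a dimension
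reduction for odd maps, based on the Borsuk--Ulam theorem. It lets us replace the mean zero condition on
$\R^k$ by orthogonality to a radial function of our choice. This freedom gives the case $k=7$ and the
ranges for smaller $k$.

Section \ref{sec:lag} contains the Schur test and the bound for $H$. The radial form is studied in
Section \ref{sec:rad}, and the dimension reduction in Section \ref{sec:dim}. The main theorems are
deduced in Section \ref{sec:main}, and Section \ref{sec:comm} explains why the method stops at $k=7$.

Below, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to the real $L^2$ space, scalar or
vector-valued, of the measure at hand. The Euclidean product and norm are $x\cdot y$ and $|x|$,
and $\one$ is the constant function with value $1$. In Sections \ref{sec:lag}--\ref{sec:dim} we fix
$k\ge2$ and $0<\rho<1$, and write
$$
\alpha=k/2-1,\qquad \delta=\rho^{-2}-1,\qquad b=b_k.
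$$

\section{Laguerre semigroups and the Schur test} \label{sec:lag}

In the coordinates $x=\sqrt{2s}\,\omega$, $s>0$, $\omega\in\Sp^{k-1}$, the measure $\gamma_k$ is the
product of the uniform probability measure $d\omega$ and
$$
dm_\alpha(s)=\frac{s^\alpha e^{-s}}{\Gamma(\alpha+1)}\,ds.
$$
Let $Y$ be a spherical harmonic of degree $l$. By Mehler's formula and the Funk--Hecke formula,
$U_\rho$ maps $g(s)Y(\omega)$ to $T_lg(s)Y(\omega)$, where $T_l$ is the integral operator on
$L^2(m_\alpha)$ with the symmetric kernel
$$
K_l(s,s')=\frac{\Gamma(\alpha+1)}{(1-\rho^2)^{\alpha+1}}\,e^{-(s+s')/\delta}
\Big(\frac2z\Big)^{\alpha}I_{\alpha+l}(z),\qquad z=\frac{2\rho\sqrt{ss'}}{1-\rho^2}.
$$
The modified Bessel function $I_\nu(z)$ is positive and decreasing in $\nu\ge0$, see
\cite[\S10.37]{DLMF}. Hence
\begin{equation} \label{dom}
0<K_l\le K_1,\qquad l\ge1.
\end{equation}

The operator $T_0$ belongs to the Laguerre polynomial semigroup. Namely, $T_0=\rho^{2N_\alpha}$, where
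$$
N_\alpha=-s\frac{d^2}{ds^2}-(\alpha+1-s)\frac d{ds}.
$$
The normalized Laguerre polynomials $\ell_j^\alpha=(j!/(\alpha+1)_j)^{1/2}L_j^\alpha$, $j\ge0$, form an
orthonormal basis of $L^2(m_\alpha)$, with $\ell_0^\alpha=\one$ and
$N_\alpha\ell_j^\alpha=j\ell_j^\alpha$.

The operator $\rho T_1$ is the modified Laguerre polynomial semigroup of \cite[Section 2]{NS} at time
$-2\log\rho$. By the formula given there, the function $\lambda=T_1\one$ is
\begin{equation} \label{lam}
\lambda(s)=H(s/\delta),\qquad
H(t)=\frac{\Gamma(\alpha+3/2)}{\Gamma(\alpha+2)}\sqrt t\;{_1F_1}\Big(\frac12;\alpha+2;-t\Big).
\end{equation}
It is also shown in \cite[Section 2]{NS} that
\begin{equation} \label{Hint}
H(t)=\frac1{\sqrt\pi}\int_0^t y^{-1/2}e^{-y}\Big(1-\frac yt\Big)^{(k-1)/2}dy,\qquad t>0.
\end{equation}
Thus $0<H<1$, and $H$ tends to $0$ at the origin and to $1$ at infinity. Since the components of
$x/|x|$ are spherical harmonics of degree one, $F_k(\rho)=\int\lambda\,dm_\alpha$.

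Define a bounded quadratic form on $L^2(m_\alpha)$ by
$$
Q(a)=\int_0^\infty\lambda a^2\,dm_\alpha-\langle a,T_0a\rangle.
$$
The next estimate, with the same function $\lambda$, is in \cite[Section 3]{He2}, and goes back to
\cite{HNPTW,He1}. We include the short proof.

\begin{lemma} \label{lem:schur}
Let $f\colon\R^k\to\B^k$, and let $a=(a^1,\ldots,a^k)$ be its spherical mean,
$a(s)=\int f(\sqrt{2s}\,\omega)\,d\omega$. Then
$$
S_\rho(f)\le F_k(\rho)-\sum_{i=1}^kQ(a^i).
$$
\end{lemma}

\begin{proof}
Expand $f=a(s)+\sum_Y g_Y(s)Y(\omega)$, where $Y$ runs over an orthonormal basis of spherical harmonics
of degrees $l(Y)\ge1$. Then $|a|^2+\sum_Y|g_Y|^2\le1$ almost everywhere. By \eqref{dom} and symmetry,
$$
\langle g_Y,T_{l(Y)}g_Y\rangle
\le\iint K_1(s,s')\frac{|g_Y(s)|^2+|g_Y(s')|^2}2\,dm_\alpha(s)\,dm_\alpha(s')
=\int\lambda|g_Y|^2\,dm_\alpha.
$$
Summing over $Y$ gives $S_\rho(f)\le\langle a,T_0a\rangle+\int\lambda(1-|a|^2)\,dm_\alpha$.
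\end{proof}

All we shall need to know about $\lambda$ is the following rational minorant.

\begin{lemma} \label{lem:H}
We have $H(t)\ge t/(t+b)$ for $t>0$. Equivalently,
$$
\lambda(s)\ge\frac s{s+b\delta},\qquad s>0.
$$
\end{lemma}

\begin{proof}
Kummer's equation and \eqref{lam} give $\mathcal MH=0$, where
$$
\mathcal M=t\frac{d^2}{dt^2}+\Big(\frac k2+t\Big)\frac d{dt}-\frac{k-1}{4t}.
$$
Let $R(t)=t/(t+b)$ and $w=t+b$. Then
$$
w^3\,\mathcal MR=\Big(b-\frac{k-1}4\Big)w^2+b\Big(\frac k2-2-b\Big)w+2b^2.
$$
For $k\ge7$ the right-hand side is $b(k-7)w/4+2b^2>0$. For $k\le7$ put $p=\sqrt{(k+1)/2}$, so that
$b=p^2-2p+3/2$. Then the right-hand side is $\frac12\big((2-p)w-2b\big)^2\ge0$.

Thus $\mathcal M(R-H)\ge0$ in all cases. The function $R-H$ tends to $0$ at both ends of $(0,\infty)$.
If it took a positive value, it would have a positive maximum, and at that point we would have
$\mathcal M(R-H)<0$.
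\end{proof}

\section{The radial quadratic form} \label{sec:rad}

Since $Q(\one)=F_k(\rho)-1<0$, the form $Q$ can at best be nonnegative on a hyperplane. We find such
hyperplanes with the aid of two Hardy inequalities. The first comes from a Schur test for the
three-term recurrence of Laguerre polynomials. For $v\in L^2(m_\alpha)$ write
$v_j=\langle v,\ell_j^\alpha\rangle$.

\begin{lemma} \label{lem:hardy1}
Assume that $q=\rho^2\le r_k$. If $\int(1+s)v^2\,dm_\alpha<\infty$ and $v_0=0$, then
$$
\int_0^\infty sv^2\,dm_\alpha\ge b\delta\sum_{j\ge1}\frac{q^j}{1-q^j}\,v_j^2.
$$
\end{lemma}

\begin{proof}
Polynomials are dense in $L^2((1+s)\,dm_\alpha)$, and both sides of the inequality, as well as $v_0$,
are continuous on this space. So we may assume that $v$ is a polynomial. The recurrence relation gives
$$
\int_0^\infty sv^2\,dm_\alpha=\sum_{j\ge1}(2j+\alpha+1)v_j^2-2\sum_{j\ge2}\sqrt{j(j+\alpha)}\,v_{j-1}v_j.
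$$
Let $y_0=0$ and let $y_1,y_2,\ldots$ be positive. For $j\ge2$ we have
$$
2\sqrt{j(j+\alpha)}\,v_{j-1}v_j\le(j+\alpha)\frac{y_{j-1}}{y_j}\,v_j^2+j\,\frac{y_j}{y_{j-1}}\,v_{j-1}^2,
$$
and therefore
\begin{equation} \label{jac}
\int_0^\infty sv^2\,dm_\alpha\ge\sum_{j\ge1}
\frac{(j+\alpha)(y_j-y_{j-1})-(j+1)(y_{j+1}-y_j)}{y_j}\,v_j^2.
\end{equation}

We choose
$$
y_j=\sum_{i=1}^j\frac{q^{i-1}}{w_i},\qquad w_i=b+(i-1)(1-q).
$$
Expanding, and using $r_k=(b+1)(\alpha+1-b)/(\alpha+1+b)$, we find
\begin{align*}
(j+\alpha)w_{j+1}&-(j+1)qw_j-w_jw_{j+1}=w_j(\alpha-b-q)+(j+\alpha)(1-q)\\
&=(\alpha+1+b)(r_k-q)+(j-1)(1-q)(\alpha+1-b-q).
\end{align*}
This is nonnegative, because $q\le r_k\le\alpha+1-b$. Hence the numerator in \eqref{jac} is
$$
q^{j-1}\Big(\frac{j+\alpha}{w_j}-\frac{(j+1)q}{w_{j+1}}\Big)\ge q^{j-1}.
$$
Since $w_i\ge b$, the denominator is at most $(1-q^j)/(b(1-q))$. As $1-q=\delta q$, the lemma follows.
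\end{proof}

\begin{propo} \label{prop:Q1}
Let $\rho\le\rho_k$. Then $Q(a)\ge0$ for every $a\in L^2(m_\alpha)$ orthogonal to the function
$1/(s+b\delta)$.
\end{propo}

\begin{proof}
Put $q=\rho^2$, $c=b\delta$, $v=a/(s+c)$ and $J=\langle a,v\rangle$. Then $v_0=0$, and by
Lemma \ref{lem:hardy1}
$$
J=\int_0^\infty(s+c)v^2\,dm_\alpha\ge c\sum_{j\ge1}\frac{v_j^2}{1-q^j}.
$$
Applying the Cauchy--Schwarz inequality to $J=\sum_{j\ge1}a_jv_j$, we deduce that
$$
cJ\le\sum_{j\ge1}(1-q^j)a_j^2=\|a\|^2-\langle a,T_0a\rangle.
$$
On the other hand, Lemma \ref{lem:H} gives $\int\lambda a^2\,dm_\alpha\ge\|a\|^2-cJ$.
\end{proof}

For (P) the hyperplane has to be $\one^\perp$, and this costs one dimension.

\begin{lemma} \label{lem:hardy2}
Let $k\ge8$. For every polynomial $v$ with $\int v\,dm_\alpha=0$,
$$
b\int_0^\infty\frac{v^2}s\,dm_\alpha\le\langle v,N_\alpha v\rangle.
$$
\end{lemma}

\begin{proof}
Here $\alpha\ge3$ and $b=(2\alpha+1)/4$. Let
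$$
\nu=\sqrt{(\alpha-1)^2-2},\qquad \kappa=\frac{\alpha-\nu}2=\frac12+\frac1{\alpha-1+\nu}.
$$
Then $1/2<\kappa<1$ and $\kappa(\alpha-\kappa)=b$. For $g=s^\kappa v$ we have
$(N_\alpha-b/s)v=s^{-\kappa}(N_\nu-\kappa)g$. Multiply this by $v$ and integrate by parts; the boundary
term at the origin is $O(s^\alpha)$ and vanishes. It follows that the difference of the two sides of the
asserted inequality is a positive multiple of
\begin{equation} \label{gs}
\int_0^\infty\big(s(g')^2-\kappa g^2\big)\,dm_\nu\ge\sum_{j\ge0}(j-\kappa)g_j^2,\qquad
g_j=\int_0^\infty g\,\ell_j^\nu\,dm_\nu.
\end{equation}
The estimate in \eqref{gs} is Bessel's inequality for the orthonormal system
$j^{-1/2}(\ell_j^\nu)'$, $j\ge1$, in $L^2(s\,dm_\nu)$.

The assumption on $v$ means that $g$ is orthogonal to $s^\kappa$ in $L^2(m_\nu)$. By Rodrigues' formula,
the coefficients of $s^\kappa$ in the basis $\{\ell_j^\nu\}$ are proportional to
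$(-\kappa)_j/\sqrt{j!\,(\nu+1)_j}$. So the Cauchy--Schwarz inequality gives
$$
\kappa g_0^2\le\Big(\sum_{j\ge1}t_j\Big)\sum_{j\ge1}(j-\kappa)g_j^2,\qquad
t_j=\frac\kappa{j-\kappa}\,\frac{(-\kappa)_j^2}{j!\,(\nu+1)_j},
$$
and it remains to check that $\sum_{j\ge1}t_j\le1$. We have
$$
t_1=\frac{\kappa^3}{(1-\kappa)(\nu+1)},\qquad
\frac{t_{j+1}}{t_j}=\frac{(j-\kappa)^3}{(j+1-\kappa)(j+1)(j+1+\nu)}\le\Big(\frac j{j+1}\Big)^3.
$$
Thus $\sum_{j\ge2}t_j\le8t_2\sum_{j\ge2}j^{-3}<2t_2$, and $t_2\le t_1(1-\kappa)^3/6$. Altogether,
$$
\sum_{j\ge1}t_j\le t_1\Big(1+\frac{(1-\kappa)^3}3\Big).
$$
If $k\ge9$, then $\nu>2$ and $\kappa<3/4$, so $t_1<9/16$ and the sum is less than $3/4$.
If $k=8$, then $\nu=\sqrt2$ and $\kappa=(3-\sqrt2)/2$. In this case $t_1=(45-29\sqrt2)/4<0.997$ and
$(1-\kappa)^3<0.009$, so the sum is less than $0.997\cdot1.003<1$.
\end{proof}

\begin{propo} \label{prop:Q2}
Let $k\ge8$. Then $Q(a)\ge0$ for every $a\in L^2(m_\alpha)$ orthogonal to $\one$.
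\end{propo}

\begin{proof}
We may assume that $a$ is a polynomial. Then $v=(1+\delta N_\alpha)^{-1}a$ is a polynomial with mean
zero, and Lemmas \ref{lem:hardy2} and \ref{lem:H} give
$$
\langle a,v\rangle=\langle v,(1+\delta N_\alpha)v\rangle
\ge\int_0^\infty\Big(1+\frac{b\delta}s\Big)v^2\,dm_\alpha\ge\int_0^\infty\frac{v^2}\lambda\,dm_\alpha.
$$
By the Cauchy--Schwarz inequality, it follows that $\langle a,v\rangle\le\int\lambda a^2\,dm_\alpha$.
Finally, $\langle a,T_0a\rangle\le\langle a,v\rangle$, since
$\rho^{2j}=(1+\delta)^{-j}\le(1+\delta j)^{-1}$.
\end{proof}

\section{Dimension reduction} \label{sec:dim}

For a bounded continuous radial function $\phi$ on $\R^k$, let
$$
M(\phi)=\sup\Big\{S_\rho(g)\;:\;g\colon\R^k\to\B^k,\ \int_{\R^k}g\phi\,d\gamma_k=0\Big\}.
$$
This section is devoted to the following result.

\begin{theor} \label{th:dim}
Let $n\ge1$ and $f\colon\R^n\to\B^k$.
\begin{itemize}
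\item[(a)] If $f$ is odd, then $S_\rho(f)\le M(\phi)$ for every $\phi$ as above.
\item[(b)] If $\int f\,d\gamma_n=0$, then $S_\rho(f)\le M(\one)$.
\end{itemize}
\end{theor}

Part (b) is the dimension reduction of \cite[Section 6]{HNPTW}, and we reprove it for completeness.
It rests on an observation taken there from Heilman and Tarter \cite{HT}: at a critical point,
translations increase noise stability to second order. Translations destroy oddness, so for (a) we
work with $k$-parameter families of maps instead. Such families can be pushed past critical points
having more than $k$ unstable directions, a classical principle of min-max theory, cf. \cite{LS}.
The Borsuk--Ulam theorem then selects a balanced member of the family, as it does in Gromov's proof of
the waist inequality \cite{Gr}.

We first pass to a smooth problem in finite dimension. Adding dummy variables, we may assume that $n>k$.
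Fix an integer $d\ge1$ and $\varepsilon>0$. Let $E$ be the space of polynomial maps $\R^n\to\R^k$ of
degree at most $d$, with the inner product of $L^2(\gamma_n)$. The operator $U=U_\rho$ is invertible
on $E$. Put
$$
W(y)=\sqrt{\varepsilon^2+|y|^2}-\varepsilon,\qquad
\Phi(u)=2\int_{\R^n}W(u)\,d\gamma_n-\langle u,U^{-1}u\rangle,\qquad u\in E.
$$
All derivatives of $W$ of positive order are bounded, so $\Phi$ is smooth. Moreover,
$$
|\nabla W|\le1,\qquad |y|-\varepsilon\le W(y)\le y\cdot\nabla W(y).
$$
In particular $\Phi(u)\le2\|u\|-\|u\|^2\le1$, and the set $X=\{\Phi\ge-1\}$ is compact.
The map $f_u=\nabla W(u)$ takes values in $\B^k$, and
\begin{equation} \label{upper}
\Phi(u)\le2\langle u,f_u\rangle-\langle u,U^{-1}u\rangle\le S_\rho(f_u),\qquad u\in E.
\end{equation}
Conversely, let $u_0$ be the orthogonal projection of $Uf$ onto $E$. Then
\begin{equation} \label{lower}
\Phi(u_0)\ge2\langle u_0,f\rangle-\langle u_0,U^{-1}u_0\rangle-2\varepsilon
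\ge S_\rho(f)-\rho^{d+1}-2\varepsilon.
\end{equation}

To count the variables on which $u$ depends, we use the $n\times n$ Gram matrix
$G(u)=(\langle\partial_iu,\partial_ju\rangle)_{i,j}$. Its rank is the dimension of the space
$\{\partial_\xi u:\xi\in\R^n\}$, and $u$ is constant along its kernel. Let
$$
P(u)=e_{k+1}(G(u))^{1/(k+1)},\qquad Z=\{u\in E:P(u)=0\},
$$
where $e_{k+1}$ is the elementary symmetric function of order $k+1$ of the eigenvalues. Thus $P$ is
nonnegative and continuous on $E$, and smooth on $E\setminus Z$. The closed set $Z$ consists of those
$u$ for which $u=u\circ\pi_V$, where $\pi_V$ is the orthogonal projection onto some $k$-dimensional
subspace $V\subset\R^n$. We shall use the theorem of Marcus and Lopes \cite{ML} that
$e_{k+1}^{1/(k+1)}$ is concave on the cone of positive semidefinite matrices.

\begin{lemma} \label{lem:index}
Let $\beta\ge0$. At every critical point of $\Phi-\beta P$ in $E\setminus Z$, the Hessian has at least
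$k+1$ positive eigenvalues.
\end{lemma}

\begin{proof}
Let $u\in E\setminus Z$ and $\xi\in\R^n$. Denote by $\partial_\xi^*=\xi\cdot x-\partial_\xi$ the adjoint
of $\partial_\xi$, and put $v=\partial_\xi u$ and $\tilde v=\partial_\xi^*v$. Both belong to $E$.
Since $\partial_\xi U^{-1}=\rho^{-1}U^{-1}\partial_\xi$, we have
\begin{align*}
d\Phi(u)[\tilde v]&=2\langle\nabla^2W(u)v,v\rangle-2\rho^{-1}\langle U^{-1}v,v\rangle,\\
d^2\Phi(u)[v,v]&=2\langle\nabla^2W(u)v,v\rangle-2\langle U^{-1}v,v\rangle.
\end{align*}

Let $D$ be the gradient of $e_{k+1}^{1/(k+1)}$ at $G(u)$. In an orthonormal eigenbasis of $G(u)$ it is
diagonal with nonnegative entries, so $DG(u)$ is positive semidefinite. From
$\partial_j\partial_\xi^*=\partial_\xi^*\partial_j+\xi_j$ we get
$$
dP(u)[\tilde v]=2\sum_{i,j}D_{ij}\langle\partial_iu,\partial_j\tilde v\rangle
=2\tr DG(v)+2\,\xi\cdot DG(u)\xi\ge2\tr DG(v).
$$
By concavity, the function $t\mapsto P(u+tv)-\tr DG(u+tv)$ has a maximum at $t=0$. Hence
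$d^2P(u)[v,v]\le2\tr DG(v)\le dP(u)[\tilde v]$. For $\Psi=\Phi-\beta P$ we thus obtain
$$
d^2\Psi(u)[v,v]\ge d\Psi(u)[\tilde v]+2(\rho^{-1}-1)\langle U^{-1}v,v\rangle.
$$
At a critical point, the Hessian is therefore positive definite on $\{\partial_\xi u:\xi\in\R^n\}$.
This space has dimension at least $k+1$, because $u\notin Z$.
\end{proof}

Consider the orthogonal involution $\iota u(x)=-u(-x)$ of $E$. It preserves $\Phi$ and $P$, and its
fixed points are the odd maps. Let $\Sigma$ be the set of continuous maps $\sigma\colon\Sp^k\to E$
such that $\sigma(-z)=\iota\sigma(z)$. Smooth elements are uniformly dense in $\Sigma$, as one sees by
approximating and then passing to $(\sigma(z)+\iota\sigma(-z))/2$.

\begin{lemma} \label{lem:def}
Let $\Psi=\Phi-\beta P$ with $\beta\ge0$, let $K\subset E\setminus Z$ be compact, and let $r>0$.
There is $\theta>0$ such that, for every smooth $\sigma\in\Sigma$ and every $\tau>0$, some
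$\tilde\sigma\in\Sigma$ satisfies
$$
\|\tilde\sigma(z)-\sigma(z)\|\le r,\qquad
\Psi(\tilde\sigma(z))\ge\Psi(\sigma(z))+\theta\,\one_K(\sigma(z))-\tau,\qquad z\in\Sp^k.
$$
\end{lemma}

\begin{proof}
On $E\setminus Z$, let $g$ and $\mathcal H$ be the gradient and the Hessian of $\Psi$, and let $\mu$ be
the $(k+1)$-st largest eigenvalue of $\mathcal H$. Take a continuous $\iota$-invariant function
$\psi\colon E\to[0,1]$, equal to $1$ on $K$, with compact support $K'\subset E\setminus Z$.
By Lemma \ref{lem:index} and compactness, there is $0<c<1/2$ such that $\max\{\|g\|,\mu\}\ge2c$ on $K'$.
Let $\chi\colon\R\to[0,1]$ be smooth, with zero set $(-\infty,c]$, and equal to $1$ on $[2c,\infty)$.
Then
\begin{equation} \label{dich}
\|g\|^2+\frac c2\,\chi(\mu)^2\ge c^2\qquad\textrm{on } K'.
\end{equation}

From now on $g$, $\mathcal H$, $\mu$ and $\psi$ are evaluated at $\sigma(z)$. Let $O\subset\Sp^k$ be the
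open set where $\sigma\notin Z$ and $\mu>c$. On $O$, the operator $A=\chi(\mathcal H)$ is positive
semidefinite, has rank at least $k+1$, and depends smoothly on $z$. We claim that there is
$\zeta\in\Sigma$ with $\|\zeta\|\le\tau$ on $\Sp^k$ and $A(g+\zeta)\neq0$ on $O$.

To see this, let $\mathcal L\subset\Sigma$ be the finite-dimensional space of maps
$\zeta(z)=\zeta_0+\sum_{i=1}^{k+1}z_i\zeta_i$, where $\iota\zeta_0=\zeta_0$ and $\iota\zeta_i=-\zeta_i$
for $i\ge1$. For each $z$, the evaluation $\zeta\mapsto\zeta(z)$ maps $\mathcal L$ onto $E$.
Given $z_0\in O$, choose a linear map $B\colon E\to\R^{k+1}$ such that $BA(z_0)$ is onto. Then
$(z,\zeta)\mapsto BA(g+\zeta(z))$ is a submersion on $O_0\times\mathcal L$, for some neighbourhood $O_0$
of $z_0$. Its zero set is a manifold of dimension $\dim\mathcal L-1$, so it projects to a null subset of
$\mathcal L$. Countably many sets $O_0$ cover $O$. Hence $A(g+\zeta)$ has no zero in $O$ for almost every
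$\zeta\in\mathcal L$, and the claim follows.

On $O$ define $v=A(g+\zeta)/\|A(g+\zeta)\|$. Then $v(-z)=\iota v(z)$. Since $v$ lies in the range of
$A$, we have $\langle\mathcal Hv,v\rangle\ge c$. Since $\langle g+\zeta,v\rangle\ge0$, we have
$\langle g,v\rangle\ge-\tau$. For $0<t<1$ put
$$
\tilde\sigma=\sigma+t\,\psi\,\chi(\mu)\,v+t^2\psi\,g,
$$
where each of the last two terms is extended by zero. The extended terms are continuous, so
$\tilde\sigma\in\Sigma$. For small $t$ we have $\|\tilde\sigma-\sigma\|\le r$, and at points where
$\psi>0$, Taylor's formula and \eqref{dich} give
\begin{align*}
\Psi(\tilde\sigma)-\Psi(\sigma)
&\ge-\tau+t^2\psi\|g\|^2+\frac c2\,t^2\psi^2\chi(\mu)^2-Ct^3\psi^2\\
&\ge-\tau+\psi^2(c^2t^2-Ct^3).
\end{align*}
The constant $C$ and the required smallness of $t$ depend only on $\Psi$, $K'$ and $r$. So we can fix
$t$, independently of $\sigma$ and $\tau$, in such a way that $\theta=c^2t^2-Ct^3>0$.
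\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dim}]
We begin with (a). For $\beta\ge0$ set
$$
w(\beta)=\sup_{\sigma\in\Sigma}\;\min_{z\in\Sp^k}\,(\Phi-\beta P)(\sigma(z)).
$$
Since $u_0$ is odd, the constant map $\sigma\equiv u_0$ belongs to $\Sigma$, and so $w(0)\ge\Phi(u_0)$.
The choice $\sigma\equiv0$ shows that $w(\beta)\ge0$. Hence only maps with values in $X$ matter in the
supremum, and $w$ is nonincreasing and Lipschitz, with constant $L=\max_XP$.

We show that $w$ is constant. Fix $\beta\ge0$ and $\eta>0$. Let $K=X\cap\{P\ge\eta\}$, and choose $r>0$
so that $P(u')\le P(u)+\eta$ whenever $u\in X$ and $\|u'-u\|\le r$. Let $\theta$ be given by
Lemma \ref{lem:def}. For $0<\tau<1$, take a smooth $\sigma\in\Sigma$ along which
$\Phi-\beta P\ge w(\beta)-\tau$. Its values lie in $X$. Let $\tilde\sigma$ be as in the lemma.
Distinguishing whether $\sigma(z)$ belongs to $K$ or not, we get for $h>0$
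$$
\big(\Phi-(\beta+h)P\big)(\tilde\sigma(z))\ge w(\beta)-2\tau+\min\{\theta-h(L+\eta),\,-2h\eta\}.
$$
Letting $\tau\to0$ gives $w(\beta+h)\ge w(\beta)-2h\eta$ for $0<h\le\theta/(L+\eta)$. As $\eta$ is
arbitrary, the continuous function $w$ has right derivative zero everywhere, and thus is constant.

Next, for $u\in Z$ choose a $k$-dimensional subspace $V$ with $u=u\circ\pi_V$, regard $\phi$ as a radial
function on $V$, and define
$$
\Theta(u)=\int_{\R^n}f_u(x)\,\phi(\pi_Vx)\,d\gamma_n(x)\in\R^k.
$$
This does not depend on $V$. Indeed, any two admissible subspaces contain $(\ker G(u))^\perp$, so one is
mapped onto the other by an orthogonal transformation which fixes $(\ker G(u))^\perp$ pointwise, and
therefore preserves $u$. By compactness of the Grassmannian and dominated convergence, $\Theta$ is
continuous on $Z$. Clearly $\Theta(\iota u)=-\Theta(u)$. Extend $\Theta$ continuously to $E$ by Tietze's
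theorem. Replacing the extension by $(\Theta-\Theta\circ\iota)/2$, we retain this identity on all of $E$.

For each $j\ge1$ choose $\sigma_j\in\Sigma$ along which $\Phi-jP\ge w(0)-1/j$. The map
$\Theta\circ\sigma_j\colon\Sp^k\to\R^k$ is continuous and odd. By the Borsuk--Ulam theorem,
$\Theta(u_j)=0$ for some $u_j$ in the image of $\sigma_j$. We have $u_j\in X$ and $P(u_j)\le2/j$.
A subsequence converges to some $u\in Z$ with $\Theta(u)=0$ and $\Phi(u)\ge w(0)$. Then $f_u$, viewed as
a map on $V\simeq\R^k$, is admissible in the definition of $M(\phi)$. By \eqref{lower} and \eqref{upper},
$$
S_\rho(f)-\rho^{d+1}-2\varepsilon\le\Phi(u_0)\le\Phi(u)\le S_\rho(f_u)\le M(\phi).
$$
Letting $d\to\infty$ and $\varepsilon\to0$ proves (a).

To prove (b), let $E_0$ be the subspace of $E$ consisting of the maps with mean zero. For $u\in E_0$,
the function $c\mapsto\int W(u+c)\,d\gamma_n$ on $\R^k$ is coercive and has positive definite Hessian.
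Its minimum point $c(u)$ is thus unique, depends smoothly on $u$, and is characterized by
$\int f_{u+c(u)}\,d\gamma_n=0$. Put
$$
\Phi_0(u)=2\int_{\R^n}W(u+c(u))\,d\gamma_n-\langle u,U^{-1}u\rangle,\qquad u\in E_0.
$$
Both $f$ and $f_{u+c(u)}$ are orthogonal to constants. Hence $u_0\in E_0$, the bound \eqref{lower} holds
with $\Phi_0$ in place of $\Phi$, and $\Phi_0(u)\le S_\rho(f_{u+c(u)})$ as in \eqref{upper}.
Since $\Phi_0\le\Phi$, the function $\Phi_0$ attains its maximum at some $u\in E_0$.
It suffices to show that $u\in Z$, for then we conclude as in (a).

Suppose that $u\notin Z$. Having mean zero imposes $k$ linear conditions, so some
$v=\partial_\xi u\neq0$ belongs to $E_0$. Write $W''=\nabla^2W(u+c(u))$. If $y\in E$ has degree less
than $d$, then $\partial_\xi^*y\in E_0$, and the equation $d\Phi_0(u)[\partial_\xi^*y]=0$ reads
$$
\langle W''v,y\rangle=\rho^{-1}\langle U^{-1}v,y\rangle.
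$$
For constant $y$ this gives $\int W''v\,d\gamma_n=0$, and therefore $dc(u)[v]=0$. Taking then $y=v$,
we obtain
$$
d^2\Phi_0(u)[v,v]=2\langle W''v,v\rangle-2\langle U^{-1}v,v\rangle
=2(\rho^{-1}-1)\langle U^{-1}v,v\rangle>0,
$$
which is impossible at a maximum.
\end{proof}

\section{Negative and positive correlations} \label{sec:main}

We can now prove the results announced in the introduction.

\begin{theor} \label{th:neg}
Let $k\ge2$, $n\ge1$, and let $f\colon\R^n\to\B^k$ be measurable. Then
$$
S_\rho(f)\ge F_k(\rho),\qquad -\rho_k\le\rho\le0.
$$
In particular, if $k\ge7$ this holds for all $-1\le\rho\le0$.
\end{theor}

\begin{proof}
The correlations $0$ and $-1$ are trivial, since $F_k(0)=0$ and $F_k(-1)=-1$. So consider the correlation
$-\rho$, where $0<\rho<1$ and $\rho\le\rho_k$. Let $\phi(x)=(|x|^2/2+b\delta)^{-1}$. If
$g\colon\R^k\to\B^k$ satisfies $\int g\phi\,d\gamma_k=0$, then each component of its spherical mean is
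orthogonal to $1/(s+b\delta)$. Lemma \ref{lem:schur} and Proposition \ref{prop:Q1} thus show that
$M(\phi)\le F_k(\rho)$.

Let $f_e$ and $f_o$ be the even and odd parts of $f$. The latter takes values in $\B^k$, and $U_\rho$ is
positive semidefinite. By Theorem \ref{th:dim} (a),
$$
S_{-\rho}(f)=S_\rho(f_e)-S_\rho(f_o)\ge-M(\phi)\ge-F_k(\rho)=F_k(-\rho).
$$
This is the asserted inequality.
\end{proof}

\begin{theor} \label{th:pos}
If $k\ge8$, then for every $n\ge1$ and every measurable $f\colon\R^n\to\B^k$ with
$\int f\,d\gamma_n=0$,
$$
S_\rho(f)\le F_k(\rho),\qquad 0\le\rho\le1.
$$
If $k=2$, then for every $n\ge1$ there is a map $f\colon\R^n\to\Sp^1$ with mean zero such that
$S_\rho(f)>F_2(\rho)$ for all $\rho<1$ sufficiently close to $1$.
\end{theor}

\begin{proof}
Let $k\ge8$. The endpoints are trivial. For $0<\rho<1$, Lemma \ref{lem:schur} and
Proposition \ref{prop:Q2} give $M(\one)\le F_k(\rho)$, and Theorem \ref{th:dim} (b) applies.

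For $k=2$ take $f(x)=(\cos\vartheta,\sin\vartheta)$, where $\vartheta=2\pi\gamma_1((-\infty,x_1])$.
The angle $\vartheta$ is uniformly distributed on $(0,2\pi)$, so $f$ has mean zero. Expanding in Hermite
polynomials and using $1-\rho^j\le j(1-\rho)$, we get
$$
\frac{1-S_\rho(f)}{1-\rho}\le\int_{\R^n}|\nabla f|^2\,d\gamma_n=\frac{2\pi}{\sqrt3}.
$$
On the other hand, $F_2(1)=1$, and by \eqref{F} the coefficient of $\rho^{2j+1}$ in $F_2$ is positive and
comparable with $(j+1)^{-2}$. Hence $(1-F_2(\rho))/(1-\rho)\to\infty$ as $\rho\to1^-$.
\end{proof}

Rank-$k$ Max-Cut is the problem of assigning vectors $v_i\in\Sp^{k-1}$ to the vertices of a graph with
nonnegative edge weights $w_{ij}$ so as to maximize $\sum w_{ij}(1-v_i\cdot v_j)$. The algorithm of
Bri\"et, de Oliveira Filho and Vallentin \cite{BOV} approximates it within the factor
$$
\tau_k=\min_{-1\le\rho\le0}\frac{1-F_k(\rho)}{1-\rho}.
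$$
The reduction of \cite{HNPTW} shows that if (N) holds at the correlation where this minimum is attained,
then approximation within any larger factor is NP-hard under the Unique Games Conjecture. This is how the
case $k\ge3$ is obtained in \cite{He2}.

\begin{coro}
Assume the Unique Games Conjecture. For every $\varepsilon>0$, it is NP-hard to approximate rank-$2$
Max-Cut within the factor $\tau_2+\varepsilon$, where $\tau_2=0.9349\ldots$.
\end{coro}

\begin{proof}
By \eqref{F}, $F_2(t)=\frac\pi4\big(t+\frac18t^3+\frac3{64}t^5+\ldots\big)$, with nonnegative
coefficients. For $2/3\le t<1$ this gives
$$
(1+t)F_2'(t)-F_2(t)\ge\frac\pi4\Big(1+\frac38t^2+\frac14t^3+\frac{15}{64}t^4\Big)
\ge\frac\pi4\cdot\frac{139}{108}>1,
$$
so $(1+F_2(t))/(1+t)$ is increasing there. The minimum defining $\tau_2$ is therefore attained in
$[-2/3,0]$. Since $\rho_2^2=\sqrt6-2>4/9$, Theorem \ref{th:neg} applies.
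\end{proof}

\section{Comments on low dimensions} \label{sec:comm}

We have not optimized the numbers $\rho_2,\ldots,\rho_6$. However, no improvement of
Proposition \ref{prop:Q1} can bring them to $1$.

\begin{propo}
Let $2\le k\le6$. If $\rho<1$ is sufficiently close to $1$, then there is no hyperplane of
$L^2(m_\alpha)$ on which $Q$ is nonnegative.
\end{propo}

\begin{proof}
By \eqref{Hint}, $t(1-H(t))\to(k-1)/4$ as $t\to\infty$. Hence, for $a\in C_c^\infty(0,\infty)$,
$$
\lim_{\rho\to1^-}\frac{Q(a)}\delta=\int_0^\infty\Big(s(a')^2-\frac{k-1}{4s}\,a^2\Big)dm_\alpha.
$$
The best constant in Hardy's inequality $\int s^{\alpha+1}(a')^2\,ds\ge C\int s^{\alpha-1}a^2\,ds$ is
$\alpha^2/4$, and $\alpha^2<k-1$ for $2\le k\le6$. By scaling, the limiting form is negative on some
functions supported arbitrarily near the origin. Two such functions with disjoint supports span a plane
on which it is negative definite. For $\rho$ close to $1$, the form $Q$ is negative definite on the same
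plane.
\end{proof}

The same comparison of constants is behind the theorem of J\"ager and Kaul \cite{JK}, by which the
equator map $(x/|x|,0)$ from $\B^k$ to $\Sp^k$ minimizes energy precisely when $k\ge7$. It also underlies
the proof in \cite{INSZ} that the radial Ginzburg--Landau vortex is a minimizer in those dimensions.
In our argument the obstruction arises because Lemma \ref{lem:schur} makes no use of the dimension of the
target. It gives no counterexample to (N). For the Ginzburg--Landau problem the restriction $k\ge7$ has
recently been removed, see \cite{CLWY,IN}, and it would be interesting to know whether those methods have
a counterpart for noise stability.

\begin{thebibliography}{99}

\bibitem{Bo} C. Borell,
\emph{Geometric bounds on the Ornstein--Uhlenbeck velocity process},
Z. Wahrsch. Verw. Gebiete 70 (1985), 1--13.

\bibitem{BOV} J. Bri\"et, F. M. de Oliveira Filho and F. Vallentin,
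\emph{The positive semidefinite Grothendieck problem with rank constraint},
ICALP 2010, Lecture Notes in Comput. Sci. 6198, Springer, 2010, 31--42.

\bibitem{CLWY} H.-G. Chen, Y. Liu, J. Wei and W. Yang,
\emph{On Brezis' open problem 2.2}, arXiv:2608.15957.

\bibitem{Gr} M. Gromov,
\emph{Isoperimetry of waists and concentration of maps},
Geom. Funct. Anal. 13 (2003), 178--215.

\bibitem{He1} S. Heilman,
\emph{Sphere valued noise stability and Quantum MAX-CUT hardness}, arXiv:2306.03912.

\bibitem{He2} S. Heilman,
\emph{Sharp hardness for MAX-3-CUT and Quantum MAX-CUT}, arXiv:2608.00333.

\bibitem{HT} S. Heilman and A. Tarter,
\emph{Three candidate plurality is stablest for small correlations},
Forum Math. Sigma 9 (2021), e65.

\bibitem{HNPTW} Y. Hwang, J. Neeman, O. Parekh, K. Thompson and J. Wright,
\emph{Unique Games hardness of Quantum Max-Cut, and a conjectured vector-valued Borell's inequality},
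Proc. SODA 2023; arXiv:2111.01254.

\bibitem{IN} R. Ignat and L. Nguyen,
\emph{Global minimality of the degree-one Ginzburg--Landau vortex solution in the unit ball in
dimensions $n\ge2$}, arXiv:2609.35398.

\bibitem{INSZ} R. Ignat, L. Nguyen, V. Slastikov and A. Zarnescu,
\emph{On the uniqueness of minimisers of Ginzburg--Landau functionals},
Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020), 589--613.

\bibitem{JK} W. J\"ager and H. Kaul,
\emph{Rotationally symmetric harmonic maps from a ball into a sphere and the regularity problem for weak
solutions of elliptic systems}, J. Reine Angew. Math. 343 (1983), 146--161.

\bibitem{LS} A. C. Lazer and S. Solimini,
\emph{Nontrivial solutions of operator equations and Morse indices of critical points of min-max type},
Nonlinear Anal. 12 (1988), 761--775.

\bibitem{ML} M. Marcus and L. Lopes,
\emph{Inequalities for symmetric functions and Hermitian matrices},
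Canad. J. Math. 9 (1957), 305--312.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \texttt{https://dlmf.nist.gov}.

\bibitem{NS} A. Nowak and K. Stempak,
\emph{On $L^p$-contractivity of Laguerre semigroups},
Illinois J. Math. 56 (2012), 433--452.

\end{thebibliography}

\end{document}
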